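\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}
\newenvironment{demo}[1]{\trivlist\item[\hskip\labelsep{\it #1.}]}{\hfill\qedsymbol\endtrivlist}

\newcommand\Int{\mathbb{Z}}
\newcommand\Rat{\mathbb{Q}}
\newcommand\Comp{\mathbb{C}}
\newcommand\Oh{\mathcal{O}}
\newcommand\Diff{\mathfrak{D}}
\newcommand\GL{\mathbf{GL}}
\newcommand\Sym{\mathfrak{S}}
\newcommand\bmu{\boldsymbol{\mu}}
\newcommand\Cat{\operatorname{Cat}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\rank{\operatorname{rank}}
\newcommand\tw[2]{{}^{#1}#2}
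\newcommand\ep{\varepsilon}
\renewcommand\tilde{\widetilde}

\title{Generalized Parking Spaces without the Classification\\ of Complex Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $W$ be an irreducible finite complex reflection group acting on $V$.
Ito and Okada found the integers $k$ for which $\det(1-q^kw)/\det(1-qw)$
is a graded character of $W$, and Stack and Williams realized these characters
and their Galois twists by homogeneous systems of parameters.
Both proofs run through the Shephard--Todd list.
We give a criterion and a construction, valid for all $W$, all $k$ and all twists,
that make no use of the classification.
The criterion asks that $k$ be prime to $\det(1-w)$ whenever this number is nonzero,
and that one condition on the character field hold.
The systems of parameters are composites of orbit sums that lift Frobenius maps.
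The key to the proof is a factorization of $\#W/(\dim V)!$ along a chain of reflection subgroups.
We also settle the corresponding question for an arbitrary finite linear group
when $k$ is prime to its order.
\end{abstract}

\section{Introduction}

\subsection{Background}

The symmetric group $\Sym_n$ permutes the parking functions of length $n$ with character
$w\mapsto(n+1)^{\dim V^w}$, where $V$ is the reflection representation and $V^w$ is the fixed space of $w$.
Haiman \cite{Haiman} studied this representation and a graded version of it,
and Armstrong--Reiner--Rhoades \cite{ARR} and Rhoades \cite{Rhoades} carried both over to real reflection groups.
The characters that occur are of the following form.

\begin{definition}
Let $G\subset\GL(V)$ be a finite group, $U$ a representation of $G$ with $\dim U=\dim V$,
and $k$ a positive integer. For $g\in G$ we put
$$
\varphi_k(g)=k^{\dim V^g},\qquad
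\tilde\varphi_{k,U}(g)=\frac{\det_U(1-q^kg)}{\det_V(1-qg)},\qquad
\tilde\varphi_k=\tilde\varphi_{k,V}.
$$
A \emph{parameter map} of degree $k$ is a $G$-equivariant homogeneous polynomial map
$\Theta:V\to U$ of degree $k$ with $\Theta^{-1}(0)=\{0\}$.
\end{definition}

The coordinates of a parameter map form a homogeneous system of parameters,
and the dual of the quotient ring has graded character $\tilde\varphi_{k,U}$.
The usual source of such maps for reflection groups is the rational Cherednik algebra \cite{BEG,Gordon}.
In this way Gordon--Griffeth \cite{GG} treated well-generated groups in degrees prime to the Coxeter number.
Their argument uses the freeness of Hecke algebras, which for non-real groups was established case by case.

Ito--Okada \cite[Theorem~1.4]{IO} determined, for each irreducible complex reflection group,
the $k$ for which $\tilde\varphi_k$ is a graded character.
Their answer is a table of congruences, checked by computer for the exceptional groups.
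They showed that it is equivalent to the polynomiality of two $q$-Catalan numbers,
and that it makes $\varphi_k$ a permutation character.
They asked for a uniform proof of that equivalence, for a description of the table free of the classification,
and for constructions of the representations \cite[Problems~7.1--7.3]{IO}.

The closest work to ours is that of Stack--Williams \cite{SW}.
They show that a faithful $U$ receiving a parameter map is a Galois twist of $V$,
tabulate all pairs $(k,U)$ that occur, and prove that these are the pairs for which $\tilde\varphi_{k,U}$ is a graded character.
This supplies the graded modules requested in \cite{IO}.
Their proof is again case by case. It combines the theorem of Gordon--Griffeth with
eight special maps for $G_4$, $G_6$, $H_3$, $G_{27}$ and further arguments for the groups that are not well generated.

\subsection{Main Theorem}

We address the following question.

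\begin{question}
Which property of $W$ and $k$ is responsible for the existence of a generalized parking space,
and can the existence be derived from it without the classification?
\end{question}

Let $K$ be the field generated by the character of $V$, and let $\mathcal G$ be the Galois group over $\Rat$
of the field generated by all roots of unity.
For $\sigma\in\mathcal G$, let $\tw\sigma V$ be the representation whose character is $\sigma$ applied to that of $V$.

\begin{definition}
An element $w\in W$ is \emph{elliptic} if $V^w=0$.
A prime $p$ is \emph{very good} for $W$ if no elliptic element has an eigenvalue whose order is a power of $p$.
Equivalently, $\det(1-w)$ is prime to $p$ for every elliptic $w$.
A positive integer is \emph{very good} if its prime factors are. We put
$$
\Sigma_k=\{\sigma\in\mathcal G:\sigma(\zeta)=\zeta^k\text{ for every root of unity $\zeta$ of order prime to $k$}\}.
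$$
\end{definition}

The name is borrowed from the case of Weyl groups, studied by Sommers \cite{Sommers}.
Our main result is as follows.

\begin{theorem}
\label{thm:main}
Let $W\subset\GL(V)$ be an irreducible finite complex reflection group, $k$ a positive integer,
$\sigma\in\mathcal G$ and $U=\tw\sigma V$.
\begin{enumerate}
\item[(A)] The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\tilde\varphi_{k,U}$ is the graded character of a finite-dimensional graded representation of $W$.
\item[(ii)] $\tilde\varphi_{k,U}(w)$ is a polynomial in $q$ for every $w\in W$.
\item[(iii)] $k$ is very good, and $\sigma$ agrees on $K$ with some element of $\Sigma_k$.
\item[(iv)] There is a parameter map $V\to U$ of degree $k$.
\end{enumerate}
\item[(B)] Suppose that these conditions hold with $\sigma=1$ and $k\ge2$.
Then there is a finite set $Z\subset V$, stable under $W$ and under the $(k-1)$-st roots of unity $\zeta$, such that
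$$
\#\{z\in Z:wz=\zeta z\}=k^{\dim\ker(w-\zeta)}
$$
for all such $w$ and $\zeta$. In particular, $\varphi_k$ is a permutation character.
\end{enumerate}
\end{theorem}

The equivalence of (i), (ii) and (iv) can be read off from \cite{SW}, and the last sentence of (B) is in \cite{IO}.
What is new here is the criterion (iii) and a proof of the whole theorem that uses
no classification, no computer and no Cherednik algebra.
Condition (iii) replaces the tables of \cite{IO} and \cite{SW}, and so solves \cite[Problem~7.2]{IO}.

For example, the nonzero values of $\det(1-w)$ in type $H_3$ are $8$ and unit multiples of $2$,
so the very good integers are the odd ones.
Here $K=\Rat(\sqrt5)$, and $\Sigma_k$ contains an element fixing $K$ exactly when $k\equiv0,\pm1\bmod5$.
We recover the condition $k\equiv1,5,9\bmod10$ of \cite{IO},
and also the fact, noted in \cite{SW}, that both twists occur in degree $5$.

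Let $d_1\le\dots\le d_r$ and $d_1^*\le\dots\le d_r^*$ be the degrees and codegrees of $W$, and put
$$
\Cat_k(W,q)=\prod_{i=1}^r\frac{1-q^{k+d_i-1}}{1-q^{d_i}},\qquad
\Cat^*_k(W,q)=\prod_{i=1}^r\frac{q^{d_i^*+1}-q^k}{1-q^{d_i}}.
$$
An irreducible $W$ is a \emph{duality group} if $d_i+d^*_{r+1-i}=h$ for all $i$, where $h=d_r$.
Real groups are duality groups. (By the classification, the duality groups are the well-generated ones; we do not use this.)
The next theorem is also proved without the classification.

\begin{theorem}
\label{thm:Catalan}
Let $W$ be an irreducible finite complex reflection group.
\begin{enumerate}
\item[(1)] If $\varphi_k$ is a character, then $k$ is very good.
\item[(2)] If $W$ is a duality group, then $K\subset\Rat(e^{2\pi\sqrt{-1}/h})$ and every $k$ prime to $h$ is very good.
In particular, parameter maps $V\to V$ exist in all degrees $k\equiv1\bmod h$.
\item[(3)] If $W$ is a duality group and no prime factor of $k$ ramifies in $K$,
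then $\tilde\varphi_k$ is a graded character if and only if $\Cat_k(W,q)$ is a polynomial.
\end{enumerate}
\end{theorem}

For Weyl groups, Theorems~\ref{thm:main} and \ref{thm:Catalan} give a uniform proof that
the four conditions of \cite[Theorem~1.4]{IO} on $\tilde\varphi_k$, $\varphi_k$ and the $q$-Catalan numbers are equivalent.
For general $W$ we do not settle \cite[Problem~7.1]{IO} in its literal form.
Outside the range of (3), our uniform proof starts from (ii), which says that \emph{all} multiplicities in $\tilde\varphi_k$ are polynomials,
whereas the problem assumes this for only two of them. See Section~\ref{sec:conclusion}.

In degrees prime to the order of the group, reflections play no role.

\begin{theorem}
\label{thm:general}
Let $G\subset\GL(V)$ be any finite group, $U$ a representation with $\dim U=\dim V$, and $k$ prime to $\#G$.
Then each of the conditions (i), (ii), (iv) for $G$ is equivalent to
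$$
\operatorname{tr}_U(g)=\operatorname{tr}_V(g^k)\qquad(g\in G).
$$
If they hold for $U=V$, then $\varphi_k$ is a permutation character of $G$.
\end{theorem}

\subsection{Strategy of proof}

The implications (iv) $\implies$ (i) $\implies$ (ii) $\implies$ (iii) are short.
Since parameter maps can be composed, it suffices to prove (iii) $\implies$ (iv) for a very good prime $k=p$.
We use the orbit sum
\begin{equation}
\label{eq:Theta}
\Theta(x)=\sum_{g\in W/H}\lambda(g^{-1}x)^p\,\sigma(gx_0),
\end{equation}
where the vector $x_0$ and the linear form $\lambda$ are $p$-adically integral and fixed by a subgroup $H$.
There are three steps.
\begin{enumerate}
\item[(a)] If $I=[W:H]\lambda(x_0)/r$ is not divisible by $p$, then a multiple of $\Theta$ reduces to the Frobenius map,
and so $\Theta$ is a parameter map. Here $I$ need not be a unit, and this is what allows $p$ to ramify in $K$.
\item[(b)] A chain of irreducible reflection subgroups yields a factorization $\#W/r!=I\cdot I_1\cdots I_{r-1}$,
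in which each $I_j$ is divisible by the different of the $j$-th character field.
\item[(c)] If $p$ is very good, then $\#W/r!$ has so few factors $p$ that, for a suitable chain, $I$ is not divisible by $p$.
\end{enumerate}

For $\Sym_n$ with $H=\Sym_{n-1}$, the sum (\ref{eq:Theta}) is the map used in \cite[Proposition~2.5.4]{Haiman},
where maps of prime degree are also composed. Composition with twists appears in \cite{SW}.
Averaging a lift of Frobenius over a group of order prime to $p$, which underlies Theorem~\ref{thm:general},
is a known device; see for instance \cite[Example~4.8]{Hayashi}.
Step (c) follows the pattern of the Minkowski--Schur bounds for finite linear groups.
Step (b) is related to Weyl's formula for the order of a Weyl group and to its analogue for spetsial groups,
which Brou\'e--Corran--Michel \cite{BCM} obtain from the classification.

\subsection{Organization}

Section~2 collects general facts.
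Step (a) and Theorem~\ref{thm:general} are proved in Section~3, and step (b) in Section~4.
In Section~5 we carry out step (c) and prove Theorem~\ref{thm:main}.
Section~6 contains the proof of Theorem~\ref{thm:Catalan}, and Section~7 discusses the hypotheses.

\subsection{Notations}

We write $r=\dim V\ge1$, $\chi$ for the character of $V$, and $m_g(\zeta)=\dim\ker(g-\zeta)$ on $V$.
The group of $n$-th roots of unity is $\bmu_n$.
A $p$-element is an element whose order is a power of $p$.
Reflection groups are assumed to be nontrivial.

\section{Preliminaries}

\subsection{Reflections and degrees}

General references are \cite{LT} and \cite{Springer}. All the facts that we quote have case-free proofs.

Fix a $W$-invariant Hermitian inner product. We write a reflection as $s(x)=x-\alpha_s(x)v_s$ and call $v_s$ its root.
The kernel of $\alpha_s$ is $v_s^\perp$, and $\alpha_s(v_s)=1-\det s$.
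Reflections $s$ and $t$ are \emph{linked} if $\alpha_s(v_t)\ne0$; this relation is symmetric.
If $W$ is irreducible and $0\ne Y\subsetneq V$, then some root is neither in $Y$ nor orthogonal to $Y$.
By Steinberg's theorem \cite{Steinberg}, the pointwise stabilizer of a subspace is generated by reflections.

Put $a(d)=\#\{i:d\mid d_i\}$. We have $\#W=d_1\cdots d_r$.
For $\zeta$ of order $d$, Springer \cite[Theorem~3.4]{Springer} proved that
\begin{equation}
\label{eq:Springer}
\max_{w\in W}m_w(\zeta)=a(d),
\end{equation}
and that the $\zeta$-eigenspaces of this dimension are conjugate under $W$.

\begin{lemma}
\label{lem:step}
Suppose that $V^W=0$. If $V^w\ne0$, then $\dim V^{sw}=\dim V^w-1$ for some reflection $s\in W$.
In particular, elliptic elements exist.
\end{lemma}

\begin{demo}{Proof}
The roots span $V$, so we can choose $v_s\notin(V^w)^\perp=(w-1)V$.
The equation $swx=x$ reads $(w-1)x=\alpha_s(wx)v_s$, and forces both sides to vanish.
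Thus $V^{sw}=V^w\cap\ker\alpha_s$, which is a hyperplane of $V^w$.
\end{demo}

\subsection{Parameter maps}

In this subsection $G\subset\GL(V)$ is any finite group.

\begin{lemma}
\label{lem:easy}
\begin{enumerate}
\item[(1)] For any $U$ with $\dim U=r$, we have (iv) $\implies$ (i) $\implies$ (ii).
Condition (ii) holds if and only if, for all $g$ and $\zeta$, the multiplicity of $\zeta^k$ as an eigenvalue of $g$ on $U$ is at least $m_g(\zeta)$.
\item[(2)] Suppose that for every prime $p\mid k$ and every $\sigma\in\Sigma_p$ there is a parameter map $V\to\tw\sigma V$ of degree $p$.
Then there is a parameter map $V\to\tw\sigma V$ of degree $k$ for every $\sigma\in\Sigma_k$.
\end{enumerate}
\end{lemma}

\begin{demo}{Proof}
(1) The coordinates of a parameter map form a regular sequence in $\Comp[V]$.
By the Koszul resolution, the dual of the quotient has graded character $\tilde\varphi_{k,U}$.
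The graded character of a finite-dimensional representation has no pole at $q\ne0$, so (i) implies (ii).
For the last assertion, compare the orders of vanishing of the two determinants at $q=\zeta^{-1}$.

(2) Let $\Theta:V\to\tw\sigma V$ and $\Theta':V\to\tw\tau V$ be parameter maps.
Extend $\sigma$ to an automorphism of $\Comp$ and apply it to the coefficients of $\Theta'$.
The result is a parameter map $\tw\sigma V\to\tw{\sigma\tau}V$, which can be composed with $\Theta$.
In $\mathcal G=\prod_\ell\Int_\ell^\times$, the set $\Sigma_k$ consists of the elements whose $\ell$-component is $k$ for all $\ell\nmid k$.
Hence $\Sigma_{kl}=\Sigma_k\Sigma_l$, and we conclude by induction.
\end{demo}

The next proposition is a variant of the construction of parking spaces from the solutions of $\Theta(x)=x$ \cite{ARR,Rhoades}.
A more general perturbation spares us the question of whether those solutions are simple.

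\begin{prop}
\label{prop:permutation}
If there is a parameter map $\Theta:V\to V$ of degree $k$, then there is a finite $G$-stable set $Z\subset V$
with $\#(Z\cap V^g)=k^{\dim V^g}$ for all $g\in G$.
\end{prop}

\begin{demo}{Proof}
Let $M$ be the space of equivariant polynomial maps $V\to V$ of degree at most $2\#G$.
Let $x\in V$ have stabilizer $H$. By interpolating along the orbit of $x$ and averaging, we see that
$\theta\mapsto(\theta(x),d\theta_x)$ maps $M$ onto $V^H\times\operatorname{End}_H(V)$.
So the $\theta$ for which $\Theta+\theta$ vanishes at $x$ with singular differential
form a subvariety of codimension $\dim V^H+1$.
The points with stabilizer $H$ lie in $V^H$, and there are finitely many $H$.
Hence all zeros of $\Theta+\theta$ are nondegenerate for generic $\theta\in M$.

Take such a $\theta$ with $|\theta|<|\Theta|$ on the unit sphere of an invariant Hermitian norm,
and let $Z$ be the set of zeros of $\Theta+\theta$ in the unit ball.
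Both maps preserve $V^g$, and $\Theta|_{V^g}$ has a single zero, of multiplicity $k^{\dim V^g}$.
By Rouch\'e's theorem, $(\Theta+\theta)|_{V^g}$ has $k^{\dim V^g}$ zeros in the ball, counted with multiplicity.
They are simple, because an invertible differential stays invertible on the stable subspace $V^g$.
\end{demo}

\section{Lifting the Frobenius map}

\subsection{The $p$-adic setting}

Fix a prime $p$ and a field isomorphism $\Comp\cong\overline{\Rat}_p$. Let $\nu$ be the valuation with $\nu(p)=1$.
For a root of unity $\zeta\ne1$, we have $\nu(1-\zeta)=1/\phi(p^j)$ if $\zeta$ has order $p^j$, and $\nu(1-\zeta)=0$ if its order is not a power of $p$.
Here $\phi$ is Euler's function.

Let $F_0$ be a finite unramified extension of $\Rat_p$ containing the roots of unity
whose orders are prime to $p$ and divide the order of the group under study.
Let $F=F_0(\chi)$ be the field generated by the character values.
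It is a totally ramified extension of $F_0$, and $\Gal(F/F_0)$ is a quotient of $\Int_p^\times$.
We have $F=F_0$ if and only if $p$ is unramified in $K$.
Each $\sigma\in\Sigma_p$ defines an automorphism of $F$ over $\Rat_p$, which is the Frobenius automorphism on $F_0$.

Let $\Oh$ be the ring of integers of $F$ and $\pi$ a uniformizer.
Let $e$, $\Tr$ and $\Diff$ be the degree, the trace and the different of $F/F_0$.
We recall from \cite[Chapter~III]{Serre} that $\Diff^{-1}=\{z\in F:\Tr(z\Oh)\subset\Oh\}$, and that
\begin{equation}
\label{eq:different}
\nu(\Diff)=1-1/e\quad\text{if }p\nmid e,\qquad\qquad\nu(\Diff)\ge1\quad\text{if }p\mid e.
\end{equation}
In particular, $\nu(\Diff)\ge1/2$ if $F\ne F_0$.

\subsection{Orbit sums}

Let $G$ be a finite group and $V$ an irreducible representation, given by matrices in $\GL_r(F)$ with $F=F_0(\chi)$.
Suppose that a subgroup $H$ fixes $x_0\in F^r$ and $\lambda\in(F^r)^*$, and put
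$$
I=\frac{[G:H]\,\lambda(x_0)}{r}.
$$

\begin{lemma}
\label{lem:orthogonality}
For $y\in F^r$, $\beta\in(F^r)^*$ and $z\in F$, we have
\begin{equation}
\label{eq:orthogonality}
\sum_{g\in G/H}\beta(gx_0)\,\Tr\bigl(z\,\lambda(g^{-1}y)\bigr)=z\,I\,\beta(y).
\end{equation}
If $\beta(gx_0)$ and $\lambda(gy)$ lie in $\Oh$ for all $g\in G$, then $I\beta(y)\in\Diff$.
\end{lemma}

\begin{demo}{Proof}
For $\tau\in\Gal(F/F_0)$, the matrix $\sum_{g\in G/H}gx_0\otimes\tau(\lambda\circ g^{-1})$ intertwines $\tw\tau V$ with $V$.
If $\tau\ne1$, these representations are not isomorphic, so the matrix is zero.
If $\tau=1$, it is a scalar, and the scalar is $I$ by taking traces.
Expanding $\Tr$ as a sum over $\tau$ gives (\ref{eq:orthogonality}).
Under the integrality assumption, the left side lies in $\Oh$ for all $z\in\Diff^{-1}$.
\end{demo}

\begin{prop}
\label{prop:lift}
Suppose that the matrices of $G$, the vector $x_0$ and the form $\lambda$ have entries in $\Oh$. Then $I\in\Diff$.
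If $\nu(I)<1$, then for every $\sigma\in\Sigma_p$,
$$
\Theta(x)=\sum_{g\in G/H}\lambda(g^{-1}x)^p\,\sigma(gx_0)
$$
is a parameter map $V\to\tw\sigma V$ of degree $p$.
\end{prop}

\begin{demo}{Proof}
The first assertion follows from Lemma~\ref{lem:orthogonality}.
Suppose that $\nu(I)<1$. By (\ref{eq:different}), $e$ is prime to $p$, and hence divides $p-1$.
For $b\in\Oh$ put $b^\circ=\Tr(b)/e$, an integer of $F_0$.
Since $F/F_0$ is totally ramified, $b\equiv b^\circ\bmod\pi$. Since $\nu(\pi^p)=p/e\ge1$, it follows that
$$
b^p\equiv(b^\circ)^p\equiv\sigma(b^\circ)\pmod{p\Oh}.
$$
Write $\lambda(g^{-1}x)=\sum_jb_{gj}x_j$, and let $c_{gi}$ be the coordinates of $gx_0$.
Equation (\ref{eq:orthogonality}) with $z=1$ gives $\sum_gc_{gi}b_{gj}^\circ=\delta_{ij}I/e$.
Therefore, modulo $p\Oh[x_1,\dots,x_r]$, the coordinates of $\Theta$ satisfy
$$
\Theta_i\equiv\sum_jx_j^p\sum_g\sigma(c_{gi})\,b_{gj}^p
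\equiv\sum_jx_j^p\,\sigma\Bigl(\sum_gc_{gi}b_{gj}^\circ\Bigr)=\frac{\sigma(I)}{e}\,x_i^p.
$$
As $\nu(I)<1$, the polynomial $e\Theta_i/\sigma(I)$ has coefficients in $\Oh$ and is congruent to $x_i^p$ modulo $\pi$.
A nonzero $x\in\overline\Rat_p^{\,r}$ can be scaled so that its coordinates are integral and some $x_i$ is a unit.
Then $\Theta_i(x)\ne0$. Finally, $\Theta(gx)=\sigma(g)\Theta(x)$ by the definition of $\Theta$.
\end{demo}

\subsection{Proof of Theorem~\ref{thm:general}}

Assume (ii). The map $\zeta\mapsto\zeta^k$ permutes $\bmu_{\#G}$, and $\dim U=\dim V$.
So all the inequalities in Lemma~\ref{lem:easy} (1) are equalities, and $\operatorname{tr}_U(g)=\chi(g^k)$.

Conversely, this identity says that $U\cong\tw\sigma V$ for $\sigma\in\Sigma_k$.
A direct sum of parameter maps of the same degree is a parameter map, so to prove (iv) we may assume that $V$ is irreducible.
Let $p\mid k$. Then $F=F_0$ contains $\bmu_{\#G}$, so $V$ is realized over $F$ by Brauer's theorem,
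and over $\Oh$ by the choice of a stable lattice.
Take $H=1$ and $\lambda(x_0)=1$. Then $I=\#G/r$ satisfies $\nu(I)\le0$.
Proposition~\ref{prop:lift} and Lemma~\ref{lem:easy} now give (iv), (i) and (ii).
The last assertion is Proposition~\ref{prop:permutation}. \hfill\qedsymbol

\section{Chains of reflections}

In this section and the next two, $W$ is an irreducible reflection group. We keep the $p$-adic notation and put
$$
\ep=\nu(\#W/r!)=\sum_{j\ge1}\bigl(a(p^j)-\lfloor r/p^j\rfloor\bigr)\in\Int.
$$
The $F$-span of $W$ is a central simple algebra containing an operator of rank one, so it is a matrix algebra.
Hence $V$ is realized over $F$, and we may assume that $W$ stabilizes $L=\Oh^r$.
Choosing $v_s$ primitive in $L$, we have $\alpha_s\in L^*$.

\subsection{A factorization of the group order}

A \emph{chain} is a sequence of reflections $s_1,s_2,\dots$ with linearly independent roots,
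in which each member after the first is linked to an earlier one.
Every chain extends to a chain of length $r$.
We abbreviate $v_{s_i}$ and $\alpha_{s_i}$ to $v_i$ and $\alpha_i$.
The group $W_j=\langle s_1,\dots,s_j\rangle$ acts faithfully and irreducibly on the span $V_j$ of $v_1,\dots,v_j$,
and trivially on $V_j^\perp$.
Let $F_j$ be the field generated over $F_0$ by the character of $V_j$, so that $F_0\subset F_1\subset\dots\subset F$.
Put $W_0=1$, $\Delta_0=1$ and
$$
\Delta_j=\det\bigl(\alpha_b(v_c)\bigr)_{1\le b,c\le j},\qquad
I_j=\frac{[W_j:W_{j-1}]\,\Delta_{j-1}}{j\,\Delta_j}.
$$
The number $\Delta_j$ is a nonzero multiple of a Gram determinant, so it is nonzero.
It does not depend on how the roots are scaled.

\begin{prop}
\label{prop:Ij}
We have $\nu(I_j)\ge0$, and $\nu(I_j)\ge1/2$ if $F_j\ne F_0$.
\end{prop}

\begin{demo}{Proof}
Let $\zeta=\det s_1$ have order $l$. Then $I_1=l/(1-\zeta)$ is integral.
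If $F_1\ne F_0$, then $p\mid l$, and $4\mid l$ if $p=2$. In this case $\nu(l)\ge1$ and $\nu(1-\zeta)\le1/2$.

Now let $j\ge2$. Realize $V_j$ over the ring of integers $\Oh_j$ of $F_j$, as we did for $V$,
so that all $\alpha_b(v_c)$ with $b,c\le j$ lie in $\Oh_j$.
Among the $\alpha_b(v_1)$ with $2\le b\le j$, let $z$ be one of least valuation; it is nonzero because $s_2$ is linked to $s_1$.
Replace $(v_1,\alpha_1)$ by $(z^{-1}v_1,z\alpha_1)$.
The matrix $(\alpha_b(v_c))$ is still integral, and one of its entries is now $1$.
By integrality, the $\Oh_j$-span of the $v_c$ and the $\Oh_j$-span of the $\alpha_b$ are $W_j$-stable.

Define $x_0\in V_j$ and $\lambda\in V_j^*$ by $\alpha_b(x_0)=\lambda(v_b)=\delta_{bj}$.
They are fixed by $W_{j-1}$, and $\lambda(x_0)=\Delta_{j-1}/\Delta_j$ by Cramer's rule.
All $\alpha_b(gx_0)$ and $\lambda(gv_c)$ with $g\in W_j$ are integral.
By Lemma~\ref{lem:orthogonality}, $I_j\,\alpha_b(v_c)$ lies in the different of $F_j/F_0$ for all $b$ and $c$.
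Hence so does $I_j$, and (\ref{eq:different}) finishes the proof.
\end{demo}

\begin{corollary}
\label{cor:criterion}
We have $\ep\ge0$. Suppose that $\ep=0$, or that $\ep\ge1$ and some chain of length $j_0\le r-2\ep+1$ has $F_{j_0}\ne F_0$.
Then there is a parameter map $V\to\tw\sigma V$ of degree $p$ for every $\sigma\in\Sigma_p$.
\end{corollary}

\begin{demo}{Proof}
Take a chain of length $r$, extending the given one if there is one, with $v_i\in L$ and $\alpha_i\in L^*$.
Define $\lambda\in L^*$ and $x_0\in L$ by
$$
\lambda(y)=\det(v_1,\dots,v_{r-1},y),\qquad\beta(x_0)=\det(\alpha_1,\dots,\alpha_{r-1},\beta).
$$
For $i<r$ we have $\lambda(v_i)=\alpha_i(x_0)=0$, so $H=W_{r-1}$ fixes $\lambda$ and $x_0$.
The Cauchy--Binet formula gives $\lambda(x_0)=\Delta_{r-1}$.
Thus $I=[W:W_{r-1}]\Delta_{r-1}/r$, and the product telescopes:
$$
I\cdot I_1\cdots I_{r-1}=\frac{\#W}{r!}.
$$
All factors are integral, so $\ep\ge0$. If $\ep=0$, then $\nu(I)=0$.
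In the other case, Proposition~\ref{prop:Ij} gives $\nu(I)\le\ep-(r-j_0)/2\le1/2$.
We conclude by Proposition~\ref{prop:lift}.
\end{demo}

\subsection{Ramification is visible in rank three}

\begin{lemma}
\label{lem:three}
If $r\ge3$ and $F\ne F_0$, then some chain of length $j\le3$ has $F_j\ne F_0$.
\end{lemma}

\begin{demo}{Proof}
Suppose not. For arbitrary reflections $s_1,\dots,s_n$, put
$$
\kappa(s_1,\dots,s_n)=\operatorname{tr}\bigl((1-s_1)\cdots(1-s_n)\bigr)=\alpha_1(v_2)\,\alpha_2(v_3)\cdots\alpha_n(v_1).
$$
By assumption, this lies in $F_0$ if the $s_i$ belong to the group generated by a chain of length at most $3$.
We show by induction on $n$ that it always lies in $F_0$. This will give $F=F_0$, a contradiction.
We may assume that $\kappa(s_1,\dots,s_n)\ne0$.

If $s$ and $t$ have proportional roots, then $1-s=(\kappa(s)/\kappa(t))(1-t)$, so either may be replaced by the other.
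This settles $n\le2$. It also settles $n=3$, except when $v_1,v_2,v_3$ are pairwise non-proportional and span a plane $Y$.
In that case, choose a reflection $t$ whose root is neither in $Y$ nor orthogonal to $Y$.
If $t$ is linked to $s_1$, $s_2$ and $s_3$, we use
$$
\kappa(s_1,s_2,s_3)\prod_{i=1}^3\kappa(s_i,t)=\kappa(s_1,s_2,t)\,\kappa(s_2,s_3,t)\,\kappa(s_3,s_1,t),
$$
in which the three triples on the right are chains.
Otherwise, after a cyclic relabeling, $t$ is linked to $s_1$ and $s_2$ but not to $s_3$.
Then $t'=s_1ts_1^{-1}$ is linked to $s_1$ and $s_3$, and its root is not in $Y$.
If $t'$ is also linked to $s_2$, we use $t'$ in place of $t$.
If not, both $v_3$ and $s_1^{-1}v_2$ lie on the line $Y\cap v_t^\perp$.
Then $s_3$ may be replaced by $s_1^{-1}s_2s_1$, which lies in the group generated by the chain $s_1,s_2$.

Let $n\ge4$. If $s_i$ and $s_j$ are linked, where $i<j$ are not cyclically consecutive, then
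$$
\kappa(s_1,\dots,s_n)\,\kappa(s_i,s_j)=\kappa(s_i,\dots,s_j)\,\kappa(s_j,\dots,s_n,s_1,\dots,s_i),
$$
and the induction hypothesis applies.
Otherwise $\alpha_1(v_3)=\alpha_n(v_2)=0$.
For $t=s_1s_2s_1^{-1}$, with $v_t=s_1v_2$ and $\alpha_t=\alpha_2\circ s_1^{-1}$,
we then have $\alpha_t(v_3)=\alpha_2(v_3)$ and $\alpha_n(v_t)=-\alpha_n(v_1)\alpha_1(v_2)$.
Hence $\kappa(s_1,\dots,s_n)=-\kappa(t,s_3,\dots,s_n)\in F_0$.
\end{demo}

\section{Very good primes}

\subsection{Reduction modulo $\pi$}

A bar denotes reduction modulo $\pi$.

\begin{lemma}
\label{lem:Jordan}
Let $p$ be very good.
\begin{enumerate}
\item[(1)] For all $w\in W$ we have $\dim\bar L^w=\dim V^w$.
Hence $(w-1)L$ is a direct summand of $L$, and $\bar L^w$ is the reduction of $L^w$.
\item[(2)] Let $u$ be a $p$-element, and let $\zeta$ have order $p^{j+1}$ with $j\ge0$.
Then $\bar u-1$ has at least $m_u(\zeta)$ Jordan blocks of size greater than $p^j$. Consequently
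\begin{equation}
\label{eq:bound}
a(p^{j+1})\le\frac{r}{p^j+1}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{demo}{Proof}
(1) The inequality $\ge$ is clear. If $V^w=0$, then $\det(1-w)$ is a unit, so $\bar L^w=0$.
In general take $s$ as in Lemma~\ref{lem:step}. Since $\bar s-1$ has rank at most one, induction gives
$\dim\bar L^w\le\dim\bar L^{sw}+1=\dim V^{sw}+1=\dim V^w$.
So $w-1$ has the same rank on $L$ and on $\bar L$, and the remaining assertions follow.

(2) Put $T=\bar u-1$ and $M=(u^{p^j}-1)L$. By (1), $\bar M$ is identified with the image of $T^{p^j}$.
The span of $M$ contains the $\zeta$-eigenspace of $u$, and $u-\zeta$ reduces to $T$.
Since the nullity cannot drop under reduction, $\dim(\ker T\cap\bar M)\ge m_u(\zeta)$.
The left side is the number of blocks of size greater than $p^j$.
Finally, the maximum in (\ref{eq:Springer}) is attained at a $p$-element, as we see by passing to the $p$-part of $w$.
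\end{demo}

\begin{lemma}
\label{lem:unramified}
Suppose that $F=F_0$, and that $p$ is very good or $a(p)\le r/p$.
Then $a(p^j)=\lfloor r/p^j\rfloor$ for all $j\ge1$, and $\ep=0$.
\end{lemma}

\begin{demo}{Proof}
Characteristic polynomials have coefficients in $F_0$.
So, for $\zeta$ of $p$-power order, $m_w(\zeta)$ depends only on $w$ and the order of $\zeta$.
If $p$ is very good, take a $p$-element $u$ with $m_u(\zeta)=a(p)$ for all $\zeta$ of order $p$.
By Lemma~\ref{lem:Jordan}, $m_u(1)$ is the number of Jordan blocks of $\bar u$, which is at least $a(p)$.
Thus $a(p)\le r/p$ under either hypothesis.

If $m_w(\zeta)=a(p^j)$ for all $\zeta$ of order $p^j$, then $w^{p^{j-1}}$ has an eigenvalue of order $p$
with multiplicity $p^{j-1}a(p^j)$. Hence $a(p^j)\le a(p)/p^{j-1}\le r/p^j$.
Since $\ep\ge0$, we must have $a(p^j)=\lfloor r/p^j\rfloor$ for all $j$.
\end{demo}

\subsection{Parameter maps of prime degree}

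\begin{prop}
\label{prop:prime}
If $p$ is very good, then there is a parameter map $V\to\tw\sigma V$ of degree $p$ for every $\sigma\in\Sigma_p$.
\end{prop}

\begin{demo}{Proof}
We verify the hypothesis of Corollary~\ref{cor:criterion}.
We may assume that $\ep\ge1$, so that $F\ne F_0$ by Lemma~\ref{lem:unramified}.
If $r\ge2\ep+2$, then Lemma~\ref{lem:three} provides the required chain. So we assume that $r\le2\ep+1$.

Put $a=a(p)$. By (\ref{eq:bound}) we have $2a\le r$, and $a(p^{j+1})\le\lfloor r/p^j\rfloor$ for $j\ge1$. Since
$$
\ep=a+\sum_{j\ge1}\bigl(a(p^{j+1})-\lfloor r/p^j\rfloor\bigr),
$$
we get $2\ep\le2a\le r\le2\ep+1$. Therefore $\ep=a$ and every term of the sum vanishes. In particular,
\begin{equation}
\label{eq:tight}
r\in\{2a,2a+1\},\qquad\lfloor r/p\rfloor=a(p^2)\le r/(p+1).
\end{equation}
Note that $r-2\ep+1\ge1$, so a ramified chain of length $1$ is always sufficient.

Suppose that $p=2$. Then (\ref{eq:tight}) forces $r=3$ and $a(4)=1$.
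Take a $2$-element $u$ with eigenvalue $\sqrt{-1}$.
By Lemma~\ref{lem:Jordan}, $\bar u$ is a single Jordan block, so that $\dim V^u=1$ and $\dim V^{u^2}=2$.
The eigenvalues of $u$ are therefore $1,-1,\sqrt{-1}$, and $\det u$ has order $4$.
So some reflection has order divisible by $4$, and it is a chain with $F_1\ne F_0$.

Suppose that $p$ is odd. If some reflection has order divisible by $p$, we are done in the same way.
Otherwise every $\alpha_s(v_s)$ is a unit. We then have the following.

\begin{description}
\item[Claim.] Let $u\ne1$ be a $p$-element and $T=\bar u-1$. Then $T^2\ne0$.
If $\rank T^2=1$ and $\rank T\ge2$, then there is a chain of length $2$ with $\nu(\Delta_2)>0$.
\end{description}

To prove the claim, let $R$ be the set of reflections fixing $V^u$ pointwise.
By Steinberg's theorem their roots span $(u-1)V$, whose dimension is $\rank T$.
Let $s\in R$. By Lemma~\ref{lem:Jordan} (1), $\bar v_s$ lies in the image of $T$, and $\bar\alpha_s$ vanishes on $\ker T$.
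So we can write $\bar v_s=Ty_s$ and $\bar\alpha_s=\beta_s\circ T$. The matrix
$$
\bigl(\bar\alpha_s(\bar v_t)\bigr)_{s,t\in R}=\bigl(\beta_s(T^2y_t)\bigr)_{s,t\in R}
$$
has rank at most $\rank T^2$, and its diagonal entries are nonzero. Hence $T^2\ne0$.
Under the additional assumptions, choose $s,t\in R$ with independent roots.
The corresponding principal minor vanishes modulo $\pi$ while its diagonal entries do not.
So $s$ and $t$ are linked, and $\nu(\Delta_2)>0$. This proves the claim.

Take a $p$-element $u$ having an eigenvalue of order $p$ with multiplicity $a$.
Then $T=\bar u-1$ has at least $a$ blocks of size at least $2$, and $T^2\ne0$.
By (\ref{eq:tight}), we have $r=2a+1$ and the block sizes are $3,2,\dots,2$.
The claim gives a chain $s_1,s_2$ with $\nu(\Delta_2)>0$.
A direct computation gives $\det_{V_2}(1-s_1s_2)=\Delta_2$.
So $s_1s_2$ has an eigenvalue $\xi\ne1$ of $p$-power order on the plane $V_2$.

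If $p\ge5$, then $\xi$ has at least four conjugates over $F_0$, and hence $F_2\ne F_0$.
This is the required chain, because $r-2\ep+1=2$.
If $p=3$, then (\ref{eq:tight}) with $r$ odd forces $r=5$ and $a(9)=1$.
So there is a $3$-element $u'$ with $u'^3\ne1$.
But $(\bar u'^3-1)^2=(\bar u'-1)^6=0$, which contradicts the claim.
\end{demo}

\subsection{Proof of Theorem~\ref{thm:main}}

Lemma~\ref{lem:easy} (1) gives (iv) $\implies$ (i) $\implies$ (ii).
Proposition~\ref{prop:prime} and Lemma~\ref{lem:easy} (2) give (iii) $\implies$ (iv).

\begin{demo}{Proof of (ii) $\implies$ (iii)}
By Lemma~\ref{lem:easy} (1), condition (ii) says that
\begin{equation}
\label{eq:eigen}
m_w(\zeta)\le m_w\bigl(\sigma^{-1}(\zeta)^k\bigr)
\end{equation}
for all $w\in W$ and all roots of unity $\zeta$.
If $p\mid k$ and $\zeta$ has $p$-power order, iteration gives $m_w(\zeta)\le m_w(1)$. So $k$ is very good.

Choose $\rho\in\Sigma_k$ and put $\tau=\sigma^{-1}\rho$.
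Write $\#W=n_1n_2$, where $n_2$ is the largest divisor prime to $k$.
On $\bmu_{n_2}$, the map $\eta\mapsto\sigma^{-1}(\eta)^k$ is the permutation $\tau$.
So (\ref{eq:eigen}) gives $m_w(\tau\eta)=m_w(\eta)$ for all $w\in W$ and $\eta\in\bmu_{n_2}$.

Let $J=\Gal(\Rat(\bmu_{\#W})/\Rat(\bmu_{n_2}))$ and $\psi=\sum_{\iota\in J}\iota\chi$.
For $\xi\in\bmu_{n_1}$, the sum $\sum_{\iota\in J}\iota(\xi)$ is the sum of $\mu(d)\,n_1/d$
over the divisors $d$ of $n_1$ with $\xi^d=1$, where $\mu$ is the M\"obius function. Hence
$$
\psi(w)=\sum_{\eta\in\bmu_{n_2}}\eta\sum_{d\mid n_1}\mu(d)\,\frac{n_1}{d}\,m_{w^d}(\eta^d).
$$
It follows that $\tau\psi=\psi$. Since $\chi$ is irreducible, $\tau\chi=\iota\chi$ for some $\iota\in J$.
Extend $\iota$ to an element of $\mathcal G$ fixing all roots of unity of order prime to $k$.
Then $\rho\iota^{-1}$ lies in $\Sigma_k$ and agrees with $\sigma$ on $K$.
\end{demo}

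\begin{demo}{Proof of (B)}
A homogeneous map $V\to V$ of degree $k$ commutes with the scalars in $\bmu_{k-1}$.
Apply Proposition~\ref{prop:permutation} to the group generated by $W$ and these scalars.
\end{demo}

\section{$q$-Catalan numbers}

\subsection{Exponents modulo a prime}

The functions $\Cat_k(W,q)$ and $\Cat_k^*(W,q)$ are the multiplicities of the trivial and determinant characters in $\tilde\varphi_k$
\cite[Proposition~2.2]{IO}. So they are polynomials whenever all values of $\tilde\varphi_k$ are.
Let $d>1$. Counting cyclotomic factors, we see that
\begin{equation}
\label{eq:count}
\#\{i:d\mid k+d_i-1\}\ge a(d)
\end{equation}
if $\Cat_k(W,q)$ is a polynomial. Likewise $\#\{i:d\mid k-d_i^*-1\}\ge a(d)$ if $\Cat^*_k(W,q)$ is a nonzero polynomial.

\begin{lemma}
\label{lem:residues}
Let $p$ be unramified in $K$.
\begin{enumerate}
\item[(1)] Each nonzero residue class modulo $p$ contains at least $a(p)$ of the numbers $d_i-1$,
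and at least $a(p)$ of the numbers $d_i^*+1$.
\item[(2)] If at least $a(p)$ of the numbers $d_i-1$ are divisible by $p$, then $p$ is very good.
\end{enumerate}
\end{lemma}

\begin{demo}{Proof}
(1) Let $l>d_r^*+1$ be prime to $p$ and congruent to $1$ modulo the largest divisor of $\#W$ prime to $p$.
Since $F=F_0$, the map $\zeta\mapsto\zeta^l$ permutes the eigenvalues of each $w\in W$.
Hence $\tilde\varphi_l$ has polynomial values, and the two inequalities above hold with $k=l$ and $d=p$.
The class of $l$ modulo $p$ can be any nonzero class.

(2) By (1) we have $p\,a(p)\le r$, so $\ep=0$ by Lemma~\ref{lem:unramified}.
Corollary~\ref{cor:criterion} gives a parameter map of degree $p$, and $p$ is very good by Theorem~\ref{thm:main}.
\end{demo}

\subsection{Regular elements}

An element of $W$ is \emph{$\zeta$-regular} if it has a $\zeta$-eigenvector lying on no reflecting hyperplane.
For a representation $U$, the equivariant polynomial maps $V\to U$ form a free $\Comp[V]^W$-module.
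Let $n_i(U)\ge0$ be the degrees of a homogeneous basis, so that $n_i(V)=d_i^*+1$ and $n_i(V^*)=d_i-1$.
We use three facts.
\begin{itemize}
\item A $\zeta$-regular element has the same order $d$ as $\zeta$, its $\zeta$-eigenspace has dimension $a(d)$,
and its eigenvalues on $U$ are the $\zeta^{n_i(U)}$ \cite[Theorem~4.2 and Proposition~4.5]{Springer}.
\item A $\zeta$-regular element exists if $d$ divides as many degrees as codegrees \cite{LM}.
\item The sum $\sum_i(n_i(U)+n_i(U^*))$ equals $\sum_X\#W_X\cdot\operatorname{codim}U^{W_X}$,
where $X$ runs over the reflecting hyperplanes and $W_X$ is the pointwise stabilizer \cite[Lemma~2.1]{Opdam}.
In particular, it is the same for all Galois twists of $V$.
\end{itemize}

Let $W$ be a duality group. By irreducibility exactly one codegree is $0$, so $h$ divides exactly one degree and one codegree.
Fix $\zeta$ of order $h$ and a $\zeta$-regular element $c$.
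The next lemma is a form of Malle's description of $K$ \cite{Malle}. We include a case-free proof.

\begin{lemma}
\label{lem:field}
If $\tau\in\mathcal G$ and $\tau(\zeta)$ is an eigenvalue of $c$, then $\tau$ fixes $K$.
\end{lemma}

\begin{demo}{Proof}
Since $a(h)=1$, the $\tau(\zeta)$-eigenspace of $c$ is conjugate to that of any $\tau(\zeta)$-regular element.
So $c$ is also $\tau(\zeta)$-regular, and its multiset of eigenvalues on $V$ is stable under $\tau$.
Therefore the $n_i(\tw\tau V)$ agree modulo $h$ with the $n_i(V)$, up to order, and the same holds for the duals.
By duality, all $n_i(V)$ and $n_i(V^*)$ lie between $1$ and $h-1$.
The total sums for $V$ and $\tw\tau V$ are equal, so the congruences are equalities.
In particular, some $n_i(\tw\tau V)$ is $1$. This gives a nonzero linear equivariant map $V\to\tw\tau V$, so $\tau\chi=\chi$.
\end{demo}

\begin{lemma}
\label{lem:floor}
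Let $p$ be very good and unramified in $K$. Let $t$ be a regular element of order $p^n$,
and let $g$ be an element of order prime to $p$ commuting with $t$.
If $\xi$ has order $p^n$ and $\eta$ has order prime to $p$, then $m_{tg}(\xi\eta)=\lfloor m_g(\eta)/p^n\rfloor$.
\end{lemma}

\begin{demo}{Proof}
For $\xi'\in\bmu_{p^n}$, the number $m_{tg}(\xi'\eta)$ depends only on $\eta$ and the order of $\xi'$, because $F=F_0$.
By Theorem~\ref{thm:main}, the inequality (\ref{eq:eigen}) holds with $k=p$ and $\sigma\in\Sigma_p$.
It shows that this number does not decrease when the order of $\xi'$ decreases.
Summing over $\xi'$, we obtain $m_{tg}(\xi\eta)\le\lfloor m_g(\eta)/p^n\rfloor$.
When we sum these inequalities over $\eta$, the right side is at most $\lfloor r/p^n\rfloor$.
The left side is $m_t(\xi)=a(p^n)=\lfloor r/p^n\rfloor$ by Lemma~\ref{lem:unramified}. So equality holds for every $\eta$.
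\end{demo}

\subsection{Proof of Theorem~\ref{thm:Catalan}}

\begin{demo}{Proof of (1)}
Let $p\mid k$, and suppose that an elliptic element $w$ has an eigenvalue of $p$-power order.
Then its $p'$-part $w'$ has a nonzero fixed vector. So $\varphi_k(w)=1$, while $p$ divides $\varphi_k(w')$.
But an integer-valued character takes congruent values modulo $p$ at $w$ and $w'$.
\end{demo}

\begin{demo}{Proof of (2)}
Lemma~\ref{lem:field} gives $K\subset\Rat(\zeta)$. So a prime $p\nmid h$ is unramified in $K$.
By Lemma~\ref{lem:residues} (1), at least $a(p)$ of the numbers $d_i^*+1$ are congruent to $h$ modulo $p$.
By duality, at least $a(p)$ of the numbers $d_i-1$ are divisible by $p$. Hence $p$ is very good.
If $k\equiv1\bmod h$, then $\Sigma_k$ fixes $K$, and Theorem~\ref{thm:main} applies with $\sigma=1$.
\end{demo}

\begin{demo}{Proof of (3)}
We have already seen that the condition is necessary. Suppose that $\Cat_k(W,q)$ is a polynomial.
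By (\ref{eq:count}) and Lemma~\ref{lem:residues} (2), $k$ is very good.
Write $h=h_1h_2$, where $h_2$ is the largest divisor prime to $k$, and decompose $c=c_1c_2$ and $\zeta=\xi\eta$ accordingly.
The element $c_2$ is $\eta$-regular, with eigenvalues $\eta^{1-d_i}$.
So (\ref{eq:count}) gives $m_{c_2}(\eta^k)\ge m_{c_2}(\eta)$; this is trivial if $h_2=1$.
Applying Lemma~\ref{lem:floor} to the prime-power parts of $c_1$ one after another, we obtain
$$
m_c(\xi\eta^k)=\lfloor m_{c_2}(\eta^k)/h_1\rfloor\ge\lfloor m_{c_2}(\eta)/h_1\rfloor=m_c(\zeta)=1.
$$
Choose $\tau\in\Sigma_k$ fixing $\xi$. Then $\tau(\zeta)=\xi\eta^k$, so $\tau$ fixes $K$ by Lemma~\ref{lem:field}.
Thus condition (iii) of Theorem~\ref{thm:main} holds with $\sigma=1$.
\end{demo}

\section{Concluding remarks}
\label{sec:conclusion}

\subsection{Reducible groups}

\begin{corollary}
Let $W$ be a finite complex reflection group with $V^W=0$, and let $U=\tw\sigma V$.
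Then (i), (ii) and (iv) are equivalent, and they hold if and only if every irreducible factor of $W$ satisfies (iii).
\end{corollary}

\begin{demo}{Proof}
Parameter maps for the factors add up to one for $W$. So it suffices to show that (\ref{eq:eigen}) passes to each factor.
Let $w$ lie in one factor, and put $\zeta'=\sigma^{-1}(\zeta)^k$.
In the product of the other factors, choose $w'$ with no eigenvalue $\zeta'$:
the identity if $\zeta'\ne1$, and an elliptic element if $\zeta'=1$.
Then (\ref{eq:eigen}) for $(w,w')$ implies (\ref{eq:eigen}) for $w$ in its own factor.
\end{demo}

\subsection{Other finite groups}

If $k$ is not prime to $\#G$, then (ii) does not imply (i) for a general finite group.
Let $G=C_3^2\times C_2$ and $V=V_+\oplus V_-$, where $V_+$ is the sum of the eight nontrivial characters of $C_3^2$
and $V_-$ is the sign character of $C_2$.
For every $g$ we have $m_g(-1)\le1\le m_g(1)$, and the two primitive cube roots of unity have equal multiplicity.
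So $\tilde\varphi_2$ has polynomial values.
Its coefficient of $q^2$ is the character of $S^2V$ minus that of $V$, and $V_-$ does not occur in $S^2V$.
Hence $\tilde\varphi_2$ is not a graded character.

\subsection{The two Catalan numbers}

Unlike (ii), the polynomiality of $\Cat_k$ and $\Cat_k^*$ is not sufficient for reducible groups.
For $W=I_2(5)\times\Sym_4$ and $k=3$ we have $\Cat_3^*(W,q)=0$ and
$$
\Cat_3(W,q)=(1+q^2)(1-q+q^2)(1+q+\dots+q^6).
$$
Yet a rotation of order $5$ violates (\ref{eq:eigen}).
For irreducible groups outside the range of Theorem~\ref{thm:Catalan} (3), the sufficiency of these two conditions
still rests on the case analysis of \cite{IO}.
By Theorem~\ref{thm:main}, what remains of \cite[Problem~7.1]{IO} is the following statement about eigenvalues.

\begin{problem}
Let $W$ be irreducible, and suppose that $\Cat_k(W,q)$ and $\Cat^*_k(W,q)$ are polynomials.
Show without the classification that $m_w(\zeta)\le m_w(\zeta^k)$ for all $w$ and $\zeta$.
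\end{problem}

\end{document}
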